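\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title[Continuous Comparison in II$_1$ Factors]
{An Elementary Proof of Continuous Comparison in II$_1$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that continuous families of projections in a II$_1$
factor are compared by their traces, and deduce the solution of the trace
problem for trivial $W^\ast$-bundles with II$_1$ factor fiber. These results
are due to Farah and Vaccaro under additional hypotheses, and to Jekel, Ryder
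and White in general. Our proof covers the general case and uses neither
selection theorems nor free independence: the required partial isometry is the
sum of an almost orthogonal series.
\end{abstract}

\maketitle

\section{Introduction}

Two projections of the same trace in a II$_1$ factor $(\cM,\tau)$ are the
initial and final projections of a partial isometry. The classical proof is by
exhaustion: a partial isometry that leaves room in both projections can be
enlarged. In this note we show that a version of this argument, with
contractions in place of partial isometries, still works when the projections
depend on a parameter. Continuity of $\cM$-valued functions always refers to
the norm $\|a\|_2 \coloneqq \tau(a^*a)^{1/2}$.

\begin{theorem}\label{thm:comparison}
Let $p$ and $q$ be continuous functions from a compact Hausdorff space $X$ to
the projections of a II$_1$ factor $(\cM,\tau)$.
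\begin{enumerate}
\item\label{item:sub} The inequality $\tau(p(x)) \le \tau(q(x))$ holds on $X$
if and only if some continuous $v\colon X\to\cM$ satisfies $v(x)^*v(x)=p(x)$
and $v(x)v(x)^*\le q(x)$ on $X$.
\item\label{item:eq} The equality $\tau(p(x))=\tau(q(x))$ holds on $X$ if and
only if some continuous unitary-valued $u\colon X\to\cM$ satisfies
$u(x)p(x)u(x)^*=q(x)$ on $X$.
\end{enumerate}
\end{theorem}

For factors with property $\Gamma$ this is contained in
\cite[Theorem~E]{CCEGSTW}. Farah and Vaccaro \cite[Theorem~1.1]{FV} proved it
when $\dim X\le 1$, and also when $\dim X<\infty$ and
$\cM\cong\cN\bar\otimes L(\mathbb F_\infty)$ with $\cN$ a finite factor. They
apply Michael's selection theorem \cite{Michael}, whose hypotheses are checked
in the second case using results of Popa--Takesaki \cite{PT} and R\u{a}dulescu
\cite{Radulescu}. The unrestricted statement is a recent theorem of Jekel,
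Ryder and White \cite[Theorem~A]{JRW}. Their approach, inspired by Jekel's
proof that the unitary group of a separable II$_1$ factor is contractible
\cite{Jekel}, rests on Popa's asymptotic freeness theorem \cite{Popa}, and
combines free probability with Baire category and approximation arguments.

The motivation in \cite{FV} comes from the \emph{trace problem}
\cite[Question~1.1]{CCEGSTW}, which we only describe for the \emph{trivial
$W^\ast$-bundles} of \cite{Ozawa}. These are the $C^\ast$-algebras
$C_\sigma(X,\cM)$ of all continuous functions $X\to\cM$ that are bounded in
operator norm. A Radon probability measure $\mu$ on $X$ gives a tracial state
\[
\rho_\mu(a)\coloneqq\int_X\tau(a(x))\,d\mu(x),\quad a\in C_\sigma(X,\cM),
\]
and the problem is whether there are others.

\begin{theorem}\label{thm:trace}
If $X$ is a compact Hausdorff space and $\cM$ is a II$_1$ factor, then the
states $\rho_\mu$ are the only tracial states on $C_\sigma(X,\cM)$.
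\end{theorem}

This was shown by Evington \cite{Evington} under property $\Gamma$, in
\cite[Theorem~1.2]{FV} for $\dim X\le1$, and in \cite[Theorems~D and~F]{JRW}
in general. The first two arguments pass through strict comparison, and the
third through real rank zero.

Our contribution is a proof of both theorems from textbook facts. To construct
$v$, we start from $v_0=0$ and iterate
\[
v_{n+1}=v_n+\tfrac12(q-v_nv_n^*)\,z_n\,(p-v_n^*v_n)
\]
with suitable \emph{constant} contractions $z_n\in\cM$. Taking $z_n$ weakly
close to $0$ makes each increment almost orthogonal to all earlier terms, and
Pythagoras' theorem then gives pointwise convergence. Because $\cM$ is a factor,
the $z_n$ can be chosen so that the limit exhausts $p(x)$ or $q(x)$. The 2-norm
of the limit is therefore the continuous function $\tau(p(x))^{1/2}$, and this
forces the limit itself to be continuous. In place of asymptotically free
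unitaries, the powers of an arbitrary Haar unitary suffice.

Several of the ideas are borrowed. The form of the increment comes from
Kadison's description of the extreme points of the unit ball of a
$C^\ast$-algebra \cite{Kadison}. Reaching extreme points by adding weakly small
perturbations is familiar from convex integration (see e.g.\ \cite{DLS}). An
inductive choice of constant unitaries far out along a fixed sequence also
appears in \cite{Jekel}. No result from these papers is used below.

\subsection*{Summary of the paper}
Three short lemmas are collected in Section~\ref{S.2}. The iteration and the
proof of Theorem~\ref{thm:comparison} occupy Section~\ref{S.3}, and
Theorem~\ref{thm:trace} is deduced in Section~\ref{S.4}. We comment on the
scope of the method in Section~\ref{S.5}.

\section{Preliminaries}\label{S.2}

\subsection{II$_1$ factors}
Throughout, $(\cM,\tau)$ is a II$_1$ factor, $\cM_1$ is its operator norm unit
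ball, and $\langle a,b\rangle\coloneqq\tau(b^*a)$. We write $s(b)$ for the
support projection of a positive element $b$, and identify elements of $\cM$
with constant functions in $C_\sigma(X,\cM)$. Topological terms applied to
subsets of $\cM$ refer to $\|\cdot\|_2$.

We use the following standard facts (see e.g.\ \cite{KR}). The ball $\cM_1$ is
complete, and $\|abc\|_2\le\|a\|\|b\|_2\|c\|$. There is a unital trace-preserving
copy of $L^\infty[0,1]$ in $\cM$. In particular $\cM$ contains projections of
every trace in $[0,1]$ and a \emph{Haar unitary}, that is, a unitary whose
powers are orthonormal. Finally, Dixmier's averaging theorem says that
$\tau(a)1$ is an operator norm limit of convex combinations of unitary
conjugates of $a$. Consequently $\tau$ is the only tracial state on $\cM$, and
the only two-sided ideals of $\cM$, closed or not, are $0$ and $\cM$.

The first two lemmas are well known, and we prove them for completeness.

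\begin{lemma}\label{lemma:separable}
Every separable subset of $\cM$ is contained in a separable II$_1$ subfactor.
\end{lemma}
\begin{proof}
Let $\cN_0$ be the von Neumann algebra generated by the subset and a Haar
unitary. Given a separable $\cN_j$, obtain $\cN_{j+1}$ by adjoining countably
many unitaries that witness Dixmier's theorem for a countable dense subset of
$\cN_j$. Then $\cN\coloneqq(\bigcup_j\cN_j)''$ is separable and
infinite-dimensional. By density, for every $a\in\cN$ the scalar $\tau(a)1$ is
a 2-norm limit of convex combinations of conjugates of $a$ by unitaries
of~$\cN$. Thus the center of $\cN$ is trivial.
\end{proof}

\begin{lemma}\label{lemma:contraction}
If $v,z\in\cM_1$, then $v+\frac12(1-vv^*)z(1-v^*v)\in\cM_1$.
\end{lemma}
\begin{proof}
Since $\cM$ is finite, $v=wh$ with $w$ unitary and $0\le h\le1$. With
$k\coloneqq(1-h^2)/\sqrt2$, the element in question is
\[
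w\begin{pmatrix}h^{1/2}&k\end{pmatrix}
\begin{pmatrix}1&0\\0&w^*z\end{pmatrix}
\begin{pmatrix}h^{1/2}\\k\end{pmatrix}.
\]
All four factors are contractions, as $h+k^2\le h+\frac12(1-h^2)\le1$.
\end{proof}

\subsection{Weakly null unitaries}
The next lemma supplies the constants for the iteration.

\begin{lemma}\label{lemma:unitaries}
Suppose that $\cM$ is separable, and let $G$ be a dense subset of $\cM_1$.
There is a sequence of unitaries $(u_k)$ in $\cM$ such that
\begin{enumerate}
\item\label{item:null} $\tau(u_kc)\to0$, uniformly for $c$ in any compact
subset of $\cM$,
\item\label{item:detect} for all nonzero $l,r\in\cM$ there is $g\in G$ with
$\lim_k\|lgu_kr\|_2>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a Haar unitary. The functions $(a,r)\mapsto\|au^jr\|_2$, for
$j\ge1$, are uniformly bounded and uniformly Lipschitz on the separable space
$\cM_1\times\cM_1$. A diagonal argument gives a subsequence $(u_k)$ of $(u^j)$
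such that $\lim_k\|au_kr\|_2$ exists for all $a,r\in\cM$.

Bessel's inequality shows that $\tau(u_kc)\to0$ for each $c$. These functions
of $c$ are 1-Lipschitz, so \eqref{item:null} follows.

For \eqref{item:detect}, fix $r\ne0$. The seminorm
$N(a)\coloneqq\lim_k\|au_kr\|_2$ satisfies
\[
N(ca)\le\|c\|N(a),\qquad N(a)\le\|a\|_2\|r\|,\qquad N(1)=\|r\|_2>0.
\]
Hence $\{l\in\cM: N(lc)=0\text{ for all }c\in\cM\}$ is a two-sided ideal that
does not contain $1$, and so it is zero. Thus for $l\neq0$ the continuous
function $g\mapsto N(lg)$ does not vanish identically on $\cM_1$, nor therefore
on $G$.
\end{proof}

\section{Comparison of Projections}\label{S.3}

The construction works just as well if $q$ is replaced by the support of a
positive element, and this form will be useful in Section~\ref{S.4} (compare
\cite[Proposition~4.1]{FV}).

\begin{proposition}\label{prop:main}
Let $X$ be a compact Hausdorff space, let $p\in C_\sigma(X,\cM)$ be a
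projection, and let $b\in C_\sigma(X,\cM)$ be a positive contraction. Set
$q(x)\coloneqq s(b(x))$ and suppose that $\tau(p(x))\le\tau(q(x))$ for all
$x\in X$. Then there is $v\in C_\sigma(X,\cM)$ such that $v(x)^*v(x)=p(x)$ and
$v(x)v(x)^*\le q(x)$ for all $x\in X$.
\end{proposition}
\begin{proof}
The metric space $p(X)\cup b(X)$ is compact, so by Lemma~\ref{lemma:separable}
we may assume that $\cM$ is separable. Fix a countable dense set
$G\subseteq\cM_1$, a sequence $(g_n)_{n\ge0}$ in $G$ in which each element of
$G$ occurs infinitely often, and unitaries $(u_k)$ as in
Lemma~\ref{lemma:unitaries}.

Define $v_n\in C_\sigma(X,\cM)$ by $v_0\coloneqq0$ and
$v_{n+1}\coloneqq v_n+d_n$, where
\begin{equation}\label{eq:increment}
d_n\coloneqq\tfrac12(1-v_nv_n^*)\,b\,g_nu_{k_n}\,p\,(1-v_n^*v_n)
\end{equation}
and $k_n\ge n$ is so large that
\begin{equation}\label{eq:orthogonal}
|\langle d_n(x),v_m(x)\rangle|\le2^{-n-2},\quad 0\le m\le n,\ x\in X.
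\end{equation}
Such a $k_n$ exists by Lemma~\ref{lemma:unitaries}\eqref{item:null}. Indeed,
the inner product equals $\tau(u_{k_n}c_m(x))$, where
\[
c_m\coloneqq\tfrac12\,p(1-v_n^*v_n)v_m^*(1-v_nv_n^*)bg_n,\quad 0\le m\le n,
\]
and these finitely many functions have compact range and do not depend
on~$k_n$.

By Lemma~\ref{lemma:contraction} each $v_n$ is a contraction. Also $v_n=qv_np$
pointwise, by induction: if this holds for $n$, then $q$ commutes with
$v_nv_n^*$ and $p$ commutes with $v_n^*v_n$, whence $d_n=qd_np$.

For $m\le n$, summing \eqref{eq:orthogonal} gives
$|\langle v_n(x)-v_m(x),v_m(x)\rangle|\le2^{-m-1}$. Expanding the square of the
norm of $v_n=(v_n-v_m)+v_m$, we obtain
\begin{equation}\label{eq:pythagoras}
\|v_n(x)-v_m(x)\|_2^2\le\|v_n(x)\|_2^2-\|v_m(x)\|_2^2+2^{-m},\quad x\in X.
\end{equation}

\begin{claim}\label{claim:limit}
For each $x\in X$, the sequence $(v_n(x))$ has a limit $v(x)\in\cM_1$, which
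satisfies $v(x)^*v(x)=p(x)$ and $v(x)v(x)^*\le q(x)$.
\end{claim}
\begin{proof}
We fix $x$ and drop it from the notation. The left side of
\eqref{eq:pythagoras} is nonnegative, so
$\limsup_m\|v_m\|_2^2\le\liminf_n\|v_n\|_2^2$. The bounded sequence
$(\|v_n\|_2^2)$ therefore converges, and \eqref{eq:pythagoras} now shows that
$(v_n)$ is Cauchy. Its limit is a contraction $v=qvp$, so $v^*v\le p$ and
$vv^*\le q$.

Set $l\coloneqq(1-vv^*)b$ and $r\coloneqq p(1-v^*v)=p-v^*v$. By
\eqref{eq:increment},
\[
\|lg_nu_{k_n}r\|_2\le2\|v_{n+1}-v_n\|_2+4\|v_n-v\|_2\to0.
\]
Since each $g\in G$ equals $g_n$ for infinitely many $n$ and $k_n\to\infty$,
Lemma~\ref{lemma:unitaries}\eqref{item:detect} implies that $l=0$ or $r=0$. If
$r=0$ we are done. If $l=0$, then $(1-vv^*)q=0$, that is, $vv^*=q$. In this case
$\tau(r)=\tau(p)-\tau(q)\le0$, and as $r\ge0$ we again get $r=0$.
\end{proof}

\begin{claim}\label{claim:continuous}
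The function $v\colon X\to\cM_1$ is continuous.
\end{claim}
\begin{proof}
By Claim~\ref{claim:limit}, $\|v_n(x)\|_2^2\to\tau(p(x))$. Letting $n\to\infty$
in \eqref{eq:pythagoras} gives
\[
\|v(x)-v_m(x)\|_2^2\le f_m(x)\coloneqq\tau(p(x))-\|v_m(x)\|_2^2+2^{-m},
\]
where the functions $f_m$ are continuous and tend to $0$ pointwise. Given
$x\in X$ and $\e>0$, choose $m$ with $f_m(x)<\e^2$. All $y$ in some
neighborhood of $x$ satisfy $f_m(y)<\e^2$ and $\|v_m(y)-v_m(x)\|_2<\e$, and
hence $\|v(y)-v(x)\|_2<3\e$.
\end{proof}

The two claims prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Both conditions on traces are necessary because $\tau$ is positive and tracial.
Sufficiency in \eqref{item:sub} is Proposition~\ref{prop:main} with $b=q$.

For sufficiency in \eqref{item:eq}, apply \eqref{item:sub} to the pairs $(p,q)$
and $(1-p,1-q)$, obtaining $v$ and $w$. The positive elements $q-vv^*$ and
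$1-q-ww^*$ have trace zero at every point, so they vanish. Thus
$u\coloneqq v+w$ is unitary and $upu^*=vv^*=q$.
\end{proof}

\section{Traces on Trivial $W^\ast$-bundles}\label{S.4}

As in \cite{Evington} and \cite{FV}, we control traces by finding projections
under supports of positive elements. Here Proposition~\ref{prop:main} gives
the required estimate directly.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\rho$ be a tracial state on $C_\sigma(X,\cM)$, and let $\mu$ be the Radon
probability measure representing its restriction to the central subalgebra
$C(X)$. For positive $f\in C(X)$, the functional $c\mapsto\rho(fc)$ on $\cM$ is
positive and tracial, so it equals $\rho(f)\tau$. Hence
\begin{equation}\label{eq:elementary}
\rho(fc)=\rho_\mu(fc),\quad f\in C(X),\ c\in\cM.
\end{equation}

\begin{claim}\label{claim:small}
Let $0<\e<1$. If $h\in C_\sigma(X,\cM)$ is a positive contraction with
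$\tau(h(x))\le\e^2$ for all $x\in X$, then $\rho(h)\le2\e$.
\end{claim}
\begin{proof}
Let $b$ be the positive part of $\e-h$. The projection
$s(b(x))=\chi_{[0,\e)}(h(x))$ has trace at least $1-\e$, by Markov's
inequality. Apply Proposition~\ref{prop:main} to $b$ and a constant projection
$p$ of trace $1-\e$, and set $e\coloneqq vv^*$. Then $e$ is a projection with
$e(x)\le\chi_{[0,\e)}(h(x))$ for all $x$, so $ehe\le\e$. Moreover
$\rho(e)=\rho(p)=1-\e$ by \eqref{eq:elementary}. Therefore
\[
\rho(h)=\rho(ehe)+\rho((1-e)h(1-e))\le\e+\rho(1-e)=2\e.\qedhere
\]
\end{proof}

Now fix $a\in C_\sigma(X,\cM)$ with $\|a\|\le1/2$, and $0<\e<1$. By compactness
there are a finite partition of unity $(f_i)$ in $C(X)$ and points $x_i\in X$
such that $\|a(x)-a(x_i)\|_2\le\e$ whenever $f_i(x)\ne0$. Then
$d\coloneqq a-\sum_if_i\,a(x_i)$ is a contraction with $\|d(x)\|_2\le\e$ for all
$x$. Using \eqref{eq:elementary}, the Cauchy--Schwarz inequality, and
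Claim~\ref{claim:small} for $h=d^*d$, we get
\[
|\rho(a)-\rho_\mu(a)|=|\rho(d)-\rho_\mu(d)|
\le\rho(d^*d)^{1/2}+\e\le\sqrt{2\e}+\e.
\]
Letting $\e\to0$ shows that $\rho=\rho_\mu$.
\end{proof}

\section{Concluding remarks}\label{S.5}

The approach of \cite{FV} takes connectivity properties of unitary groups as an
input. The present argument produces one of them. When $p=b=1$, the proof of
Proposition~\ref{prop:main} can start from any contraction
$v_0\in C_\sigma(X,\cM)$, once $v_0(X)$ is included in the separable subfactor.
The limit is a unitary of $C_\sigma(X,\cM)$, and by \eqref{eq:increment} it
agrees with $v_0$ wherever $v_0$ is already unitary. A continuous
unitary-valued function on a sphere extends radially to a contraction-valued
function on the ball, and hence it also has a unitary-valued extension. So all
homotopy groups of the unitary group of $\cM$ vanish, a fact that also follows
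from the stronger theorem in \cite{Jekel}.

The methods of \cite{JRW} yield much more than Theorems~\ref{thm:comparison}
and~\ref{thm:trace}, and they apply to all selfless $W^\ast$-bundles. We make no
claim about non-trivial bundles. Triviality is what lets us choose $G$ and
$(u_k)$ in a single factor and use them as continuous sections, and we do not
know for which bundles a substitute for Lemma~\ref{lemma:unitaries} is
available.

\end{document}
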